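# Categorical resolutions by deformation to the normal cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Kuznetsov–Lunts theorem on categorical resolutions, in De Deyn's more general form for filtered schemes. The resolving category is a full subcategory of the torus-equivariant derived category of a single scheme, an iterated deformation to the normal cone. We use only the existence of resolutions by a blow-up, with no condition on the singularities of the centre.

## 1. Introduction

Throughout, $k$ is a field of characteristic zero, and *scheme* means separated scheme of finite type over $k$.

A *filtration* on a scheme $X$ is a decreasing sequence of coherent ideals $(F^a)_{a\in\mathbb Z}$, with $F^0=\mathcal O_X$ and $F^aF^b\subseteq F^{a+b}$, whose Rees algebra
$$R=\bigoplus_{a\in\mathbb Z}F^at^{-a}\subseteq\mathcal O_X[t^{\pm1}]$$
is of finite type. We put $F^at^{-a}$ in degree $a$. The filtration has *length* $\ell$ if $F^\ell=0$; finite type is then automatic.

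For a filtration of length $\ell$, consider the quasi-coherent graded $R$-modules $M$ such that $M_a=0$ for $a\ge\ell$ and $t\colon M_{a+1}\to M_a$ is bijective for $a<0$. Let $\mathbf D(X,F)$ be their unbounded derived category. This is the definition of [DD], with the signs of the indices reversed. For $\ell=1$ it is the usual category $\mathbf D(X)$.

**Theorem.** *Let $X$ be a scheme with a filtration $F$ of finite length. There are a compactly generated triangulated category $\mathsf T$ and a triangulated functor $\pi^*\colon\mathbf D(X,F)\to\mathsf T$, with right adjoint $\pi_*$, such that:*

1. *$\pi^*$ is fully faithful, $\pi_*$ commutes with direct sums, and $\pi_*$ sends compact objects to complexes with bounded coherent cohomology;*
2. *$\mathsf T$ is smooth, that is, equivalent to the derived category of a dg category whose diagonal bimodule is perfect;*
3. *$\mathsf T$ has a semiorthogonal decomposition into derived categories of smooth varieties;*
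4. *if $X$ is proper, then $\bigoplus_i\operatorname{Hom}(M,N[i])$ is finite-dimensional for all compact $M,N\in\mathsf T$.*

In the usual terminology, $\mathsf T$ is a strongly geometric categorical resolution of $(X,F)$, and it is proper if $X$ is.

### Previous proofs

Kuznetsov and Lunts [KL] proved the case $\ell=1$. They resolve $X_{\rm red}$ by a sequence of blow-ups with smooth centres. At each step they glue on a dg category of modules over an Auslander algebra, and then "reglue" it to the resolution already constructed.

Kaledin and Kuznetsov [KK] streamlined the basic step. Their *refined blow-up* is a Verdier quotient of a filtered derived category, and it decomposes into the blow-up and copies of the centre.

De Deyn [DD] proved the theorem as stated and removed the need for smooth centres. Regluing is then unavailable. He instead develops derived functors and functorial enhancements for filtered schemes, constructs an acyclic hypercube of such schemes, and glues the resulting hypercube of dg categories.

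### What is new

The theorem is that of [DD], and we use the same weak form of resolution of singularities. The proof is new, as is the realisation of $\mathsf T$ inside an equivariant derived category. It rests on two observations.

* Blow up $X\times\mathbb A^1$ along $Z\times0$. The special fibre is a sum of two Cartier divisors, $A=\operatorname{Bl}_ZX$ and the exceptional divisor $E$. Equivariantly, and for $n\gg0$, pulling back and tensoring with $\mathcal O_{nE+A}$ is fully faithful on $\mathbf D(X)$. The obvious filtration of $\mathcal O_{nE+A}$ puts the image inside $n$ copies of $\mathbf D(Z)$ and one of $\mathbf D(\operatorname{Bl}_ZX)$ (Proposition 4).
* Any weighted deformation of this kind of $Z$ extends to one of $X$ that commutes with blowing up $Z$ (Lemma 5). So we can treat $Z$ first, and Noetherian induction finishes the argument (Proposition 6).

No category has to be constructed by gluing or as a quotient. There are no hypercubes, refinements of filtrations or strictified enhancements, and no structure theory of Auslander algebras. We use no result of [KL], [KK] or [DD].

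Several ideas are borrowed. Thickening the centre until Serre vanishing applies comes from [KL], and Proposition 4 is a geometric counterpart of the refined blow-up of [KK]. Induction on the centre comes from [DD]. Deformation to the normal cone is classical [F, Chapter 5]. Lemma 1 is the argument behind Orlov's blow-up formula [O], and Lemma 2 uses the same general smoothness criterion as [KL] and [DD].

## 2. Conventions and two formal lemmas

A *stack* means a quotient $\mathcal X=[V/G]$ of a scheme by a split torus. Sheaves, ideals and filtrations on $\mathcal X$ are thus $G$-equivariant ones on $V$, and local assertions can be checked on affine open subsets of $V$.

All our morphisms $[V'/(G\times G')]\to[V/G]$ come from equivariant maps $V'\to V$. Pushforward is the usual one followed by the exact functor of $G'$-invariants. It commutes with direct sums and satisfies the projection formula and flat base change, and perfect complexes are compact [HR, §§2, 4].

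We write $\mathbf D(\mathcal X)\supseteq\mathbf D^b(\mathcal X)\supseteq\operatorname{Perf}(\mathcal X)$ for the quasi-coherent, bounded coherent and perfect derived categories. They carry their standard dg enhancements, to which pullback, pushforward and tensor product lift. All functors are derived, and $M|_{\mathcal Y}$ denotes pullback to $\mathcal Y$.

Besides this formalism and the basic theory of compact generation [BV, K, N], we use the following results.

* **Resolution.** Every reduced scheme has a nowhere dense closed subscheme whose blow-up is smooth. This is [H], together with the fact that a composite of blow-ups is a blow-up [St, Tag 080B].
* **Serre vanishing.** If $B$ is a finitely generated $\mathbb N$-graded algebra over a Noetherian ring $B_0$, then the local cohomology $\mathrm R\Gamma_{B_{>0}}(B)$ vanishes in all large degrees of the grading [St, Tag 0BXE].
* **Smoothness.** If $Y$ is a smooth scheme, the dg endomorphism algebra of a compact generator of $\mathbf D(Y)$ is smooth [LS2, Theorem 1.2]. A triangular dg category $\left(\begin{smallmatrix}\mathcal B_1&0\\ \beta&\mathcal B'\end{smallmatrix}\right)$ is smooth if $\mathcal B_1$ and $\mathcal B'$ are smooth and the bimodule $\beta$ is perfect [LS1, Theorem 3.24].

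Call a dg functor $\mathbf D(\mathcal X)\to\mathbf D(\mathcal W)$ a *good embedding* if it is fully faithful, preserves perfect complexes, and has a right adjoint preserving $\mathbf D^b$. Composites of good embeddings are good.

A sequence of functors $\Phi_1,\dots,\Phi_m$ to $\mathbf D(\mathcal W)$ is *semiorthogonal* if $\operatorname{RHom}(\Phi_\mu M,\Phi_\nu N)=0$ for all $M,N$ whenever $\mu>\nu$. We write $\langle\Phi_1,\dots,\Phi_m\rangle$ for the triangulated subcategory generated by their images.

**Lemma 1.** *Let $i\colon H\hookrightarrow\mathcal W$ be an effective Cartier divisor, and let $q\colon H\to\mathcal X$ be a morphism such that $q_*$ preserves $\mathbf D^b$. Suppose that $\mathcal O_{\mathcal X}\to q_*\mathcal O_H$ is an isomorphism and that $q_*\mathcal O_H(H)=0$. Then $i_*q^*$, and its twist by any line bundle on $\mathcal W$, is a good embedding.*

*Proof.* Both $i_*$ and $q^*$ preserve perfect complexes. The right adjoint is $q_*i^!$, where $i^!=i^*(-)(H)[-1]$, and it preserves $\mathbf D^b$.

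For a Cartier divisor there is the standard triangle $P(-H)[1]\to i^*i_*P\to P$. With $P=q^*M$, adjunction and the projection formula give a triangle
$$\operatorname{RHom}(M,N\otimes q_*\mathcal O_H(cH))\to\operatorname{RHom}\big(i_*q^*M,(i_*q^*N)(cH)\big)\to\operatorname{RHom}\big(M,N\otimes q_*\mathcal O_H((c+1)H)\big)[-1]\tag{1}$$
for every integer $c$. Taking $c=0$ proves full faithfulness. ∎

**Lemma 2.** *Let $\Phi_\nu\colon\mathbf D(Y_\nu)\to\mathbf D(\mathcal W)$, $1\le\nu\le m$, be a semiorthogonal sequence of good embeddings, with each $Y_\nu$ a smooth scheme. Then $\mathsf T=\langle\Phi_1,\dots,\Phi_m\rangle$ is closed under direct sums, compactly generated and smooth. Its compact objects are perfect on $\mathcal W$.*

*Proof.* By semiorthogonality, $\mathsf T$ consists of the objects having a filtration with factors in the images of $\Phi_m,\dots,\Phi_1$, in this fixed order. Each $\Phi_\nu$ is a left adjoint, so $\mathsf T$ is closed under direct sums.

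Choose a compact generator $P_\nu$ of $\mathbf D(Y_\nu)$. The perfect complexes $\Phi_\nu P_\nu$ are compact generators of $\mathsf T$. Hence all compact objects of $\mathsf T$ are perfect, and $\mathsf T\simeq\mathbf D(\mathcal B)$, where $\mathcal B$ is the full dg subcategory on these $m$ objects [K, §4.3].

Let $\mathcal B_1$ and $\mathcal B'$ be the full subcategories on the first object and on the others. The first is smooth because $Y_1$ is, and the second is smooth by induction on $m$. Up to quasi-equivalence, $\mathcal B$ is triangular with these diagonal entries and with bimodule
$$\beta(\nu)=\operatorname{RHom}(\Phi_1P_1,\Phi_\nu P_\nu)=\operatorname{RHom}(P_1,\Phi_1^!\Phi_\nu P_\nu),\qquad\nu\ge2,$$
where $\Phi_1^!$ is the right adjoint of $\Phi_1$.

Since $\Phi_1^!\Phi_\nu P_\nu\in\mathbf D^b(Y_1)=\operatorname{Perf}(Y_1)$, each $\beta(\nu)$ is a perfect $\mathcal B_1$-module. Thus $-\otimes_{\mathcal B'}\beta$ sends representable bimodules, and hence all perfect bimodules, to perfect bimodules. It sends the diagonal of $\mathcal B'$ to $\beta$, so $\beta$ is perfect (this is the argument of [TV, Lemma 2.8]). Therefore $\mathcal B$ is smooth. ∎

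## 3. One deformation

Let $F$ be a filtration on a stack $\mathcal X$, with Rees algebra $R$. Adjoin a variable $u$, and give $F^at^{-a}u^b\subseteq R[u]$ bidegree $(a,b)$. The *deformation of $\mathcal X$ along $F$* is
$$p\colon\mathcal X'=[U/\mathbb G_m^2]\longrightarrow\mathcal X,\qquad U=\operatorname{Spec}_{\mathcal X}R[u]\smallsetminus V(u,R_{>0}).$$
It carries two effective Cartier divisors, possibly empty:
$$E=\{t=0\},\qquad A=\{u=0\}.$$
For the filtration by powers of the ideal of a closed substack $\mathcal Z$, this is the blow-up of $\mathcal X\times\mathbb A^1$ along $\mathcal Z\times0$, modulo $\mathbb G_m$. The coordinate on $\mathbb A^1$ is $tu$.

**Lemma 3.** *The functor $p_*$ preserves $\mathbf D^b$, and*
$$p_*\mathcal O(bA-aE)=\begin{cases}F^a&\text{if }b\ge0,\\ 0&\text{if }b<0\text{ and }a\gg0.\end{cases}$$
*For $b\ge0$, inclusions between these line bundles induce the inclusions between the ideals $F^a$.*

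*Proof.* We may work over an affine scheme. Put $S=R[u]$, and first grade it by $a+b$. Its degree zero part is $\mathcal O[tu]$, and its elements of positive degree generate the ideal $(u,R_{>0})$. So the degree zero part of a coherent sheaf on $\mathcal X'$ is a coherent sheaf on $\operatorname{Proj}S_{\ge0}$, which is proper over $\mathcal O[tu]$. Its cohomology is therefore finitely generated over $\mathcal O[tu]$. The functor $p_*$ extracts the part of bidegree $(0,0)$, which is finitely generated over $\mathcal O$ because $tu$ has bidegree $(-1,1)$. This proves the first claim.

Next, $\mathcal O(bA-aE)=t^au^{-b}\mathcal O$, so its pushforward is the part of $\mathrm R\Gamma(U,\mathcal O)$ of bidegree $(a,b)$. The fibre of $S\to\mathrm R\Gamma(U,\mathcal O)$ is the local cohomology
$$\mathrm R\Gamma_{(u,R_{>0})}(S)=\mathrm R\Gamma_{R_{>0}}(R)\otimes_k\big(k[u^{\pm1}]/k[u]\big)[-1].$$
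The second factor vanishes in degrees $b\ge0$. The first vanishes in degrees $a\gg0$ by Serre vanishing for $R_{\ge0}$, since $R/R_{\ge0}$ is an $R_{>0}$-torsion module in negative degrees. In both cases the pushforward is therefore $S_{(a,b)}$. This is $F^a$ for $b\ge0$ and zero for $b<0$, compatibly with multiplication by $t$ and $u$. ∎

Put $\mathcal Z=V(F^1)\subseteq\mathcal X$. Since $F^1\subseteq tR$, the map $p$ restricts to $q\colon E\to\mathcal Z$. With $i\colon E\hookrightarrow\mathcal X'$ the inclusion, define
$$\theta_n(M)=p^*M\otimes\mathcal O_{nE+A},\qquad\varepsilon_a(N)=(i_*q^*N)(-aE)$$
for $M\in\mathbf D(\mathcal X)$ and $N\in\mathbf D(\mathcal Z)$. The projection formula gives
$$p^*M\otimes\mathcal O_E(-aE)=\varepsilon_a(M|_{\mathcal Z}).\tag{2}$$

**Proposition 4.**

(a) *For $n\gg0$, $\theta_n$ is a good embedding.*

(b) *The functors $\varepsilon_0,\varepsilon_1,\dots$ form a semiorthogonal sequence of good embeddings.*

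(c) *Suppose that $F$ is the filtration by powers of the ideal of $\mathcal Z$, and put $\mathcal Y=\operatorname{Bl}_{\mathcal Z}\mathcal X$. For every $n\ge1$ there is a good embedding $\alpha\colon\mathbf D(\mathcal Y)\to\mathbf D(\mathcal X')$ such that $\varepsilon_0,\dots,\varepsilon_{n-1},\alpha$ is semiorthogonal and every $\theta_n(M)$ is an iterated extension of*
$$\varepsilon_0(M|_{\mathcal Z}),\ \dots,\ \varepsilon_{n-1}(M|_{\mathcal Z}),\ \alpha(M|_{\mathcal Y}).$$

*Proof.* (a) Put $H=nE+A$. By Lemma 3, $p_*\mathcal O=p_*\mathcal O(H)=\mathcal O_{\mathcal X}$, and $p_*\mathcal O(-H)=0$ for $n\gg0$. Hence $p_*\mathcal O_H=\mathcal O_{\mathcal X}$ and $p_*\mathcal O_H(H)=0$. Apply Lemma 1.

(b) By Lemma 3, $q_*$ preserves $\mathbf D^b$ and $q_*\mathcal O_E(cE)=F^{-c}/F^{1-c}$. This is $\mathcal O_{\mathcal Z}$ for $c=0$ and zero for $c>0$. Lemma 1 shows that each $\varepsilon_a$ is good. Triangle (1) with $c=a-b$ shows that $\operatorname{RHom}(\varepsilon_aM,\varepsilon_bN)=0$ for $a>b$.

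(c) The quotient of $\operatorname{Spec}R\smallsetminus V(R_{>0})$ by the first $\mathbb G_m$ is $\operatorname{Proj}R_{\ge0}=\mathcal Y$, and the second $\mathbb G_m$ acts trivially on it. Thus $A=\mathcal Y\times B\mathbb G_m$. For the projection $r\colon A\to\mathcal Y$, the functor $r_*$ takes the part of weight zero for the second $\mathbb G_m$.

The equation $u$ of $A$ has nonzero weight, so $r_*\mathcal O_A(A)=0$, while $r_*\mathcal O_A=\mathcal O_{\mathcal Y}$. With $j\colon A\hookrightarrow\mathcal X'$ the inclusion, Lemma 1 shows that
$$\alpha(M)=(j_*r^*M)(-nE)$$
is a good embedding.

The complex $P=(\varepsilon_aN)(nE)$ does not involve $u$: by flat base change it is pulled back from $[\operatorname{Spec}R/\mathbb G_m]$. So $j^*P$ has weight zero, and $j^!P=(j^*P)(A)[-1]$ has nonzero weight. Therefore
$$\operatorname{RHom}(\alpha M,\varepsilon_aN)=\operatorname{RHom}(M,r_*j^!P)=0.$$

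Finally, the ideals $\mathcal O\supseteq\mathcal O(-E)\supseteq\dots\supseteq\mathcal O(-nE)\supseteq\mathcal O(-nE-A)$ filter $\mathcal O_{nE+A}$ with quotients $\mathcal O_E(-aE)$, for $0\le a<n$, and $\mathcal O_A(-nE)$. Tensor with $p^*M$, and use (2) and the projection formula for $j$. ∎

## 4. Iterating

Given a morphism $\mathcal Y\to\mathcal X$, a filtration $F$ on $\mathcal X$ *induces* the filtration $F^a\mathcal O_{\mathcal Y}$ on $\mathcal Y$. We obtain a morphism of deformations $\mathcal Y'\to\mathcal X'$. Under it, the Cartier divisors $E$ and $A$ pull back to the corresponding Cartier divisors, so
$$\theta_n(M)|_{\mathcal Y'}=\theta_n(M|_{\mathcal Y}).\tag{3}$$
If $\mathcal Y\subseteq\mathcal X$ is closed with ideal $J$, then $\mathcal Y'\subseteq\mathcal X'$ is closed, with ideal generated by
$$R\cap J[t^{\pm1}].\tag{4}$$

The next lemma is an Artin–Rees argument.

**Lemma 5.** *Let $\mathcal Z\subseteq\mathcal X$ be a closed substack and $\mathcal Y=\operatorname{Bl}_{\mathcal Z}\mathcal X$. Every filtration on $\mathcal Z$ is induced by a filtration on $\mathcal X$ for which $\mathcal Y'\to\mathcal X'$ is the blow-up along $\mathcal Z'$.*

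*Proof.* Let $I$ be the ideal of $\mathcal Z$, and let $\bar R\subseteq\mathcal O_{\mathcal Z}[t^{\pm1}]$ be the given Rees algebra. It is generated by $t$ and finitely many of its graded pieces. Let $R^\circ\subseteq\mathcal O_{\mathcal X}[t^{\pm1}]$ be the subalgebra generated by $t$ and the preimages of these pieces. It is Noetherian, so the kernel of the surjection $R^\circ\to\bar R$ is generated in degrees at most $c$, for some $c\ge1$. Put
$$R=R^\circ[It^{-c}].$$
This graded subalgebra of $\mathcal O_{\mathcal X}[t^{\pm1}]$ is of finite type, contains $t$, and has image $\bar R$. So it is the Rees algebra of a filtration inducing the given one.

We have $R=R^\circ+It^{-c}R$. The generators of $\ker(R^\circ\to\bar R)$ lie in the pieces $It^{-a}=t^{c-a}\cdot It^{-c}$ with $a\le c$. Hence
$$\ker(R\to\bar R)=It^{-c}R.$$
Thus $I\mathcal O_{\mathcal X'}$ is the product of the ideal of $\mathcal Z'$ and the invertible ideal $\mathcal O(-cE)$. Blowing up $\mathcal Z'$ is therefore the same as blowing up $I\mathcal O_{\mathcal X'}$.

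The blow-up of $\operatorname{Spec}R$ in $IR$ has charts $R[I/x]$, for local sections $x$ of $I$. Here $R[I/x]$ is the subalgebra of $\mathcal O[1/x][t^{\pm1}]$ generated by $I/x$ and the image of $R$. This is exactly the Rees algebra of the induced filtration on the chart $\mathcal O[I/x]$ of $\mathcal Y$. Adjoining $u$, removing $V(u,R_{>0})$ and dividing by $\mathbb G_m^2$ gives the claim. ∎

A *tower* over a scheme $X$ is a finite sequence of deformations
$$\mathcal X=\mathcal X_h\to\dots\to\mathcal X_0=X.$$
Write $p\colon\mathcal X\to X$ for the composite, and $\Theta_n^X$ for the composite of the functors $\theta_n$. Then
$$\Theta^X_n(M)=p^*M\otimes K_n,$$
where $K_n=\Theta_n^X(\mathcal O_X)$ is perfect. By Proposition 4(a), for every tower, $\Theta^X_n$ is a good embedding for all $n\gg0$.

A tower over $X$ induces, step by step, a tower over every $X$-scheme. By (3), the functors $\Theta_n$ commute with pullback to induced towers.

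**Proposition 6.** *Every scheme $X$ has a tower $\mathcal X$ with the following property. For every $n\gg0$ there is a semiorthogonal sequence of good embeddings $\Phi_\nu\colon\mathbf D(Y_\nu)\to\mathbf D(\mathcal X)$, with each $Y_\nu$ a smooth scheme, such that $\Theta^X_n$ takes values in $\langle\Phi_1,\dots,\Phi_m\rangle$.*

*Proof.* We use Noetherian induction on closed subschemes, the empty scheme being trivial. Choose a closed subscheme $Z\ne X$ such that $Y=\operatorname{Bl}_ZX$ is smooth. If $X$ is reduced, use resolution of singularities. Otherwise take $Z=X_{\rm red}$, so that $Y$ is empty.

By induction, $Z$ has a tower $\mathcal Z$ as in the statement. Apply Lemma 5 at each of its steps. This gives a tower $\mathcal X$ over $X$ that induces $\mathcal Z$ over $Z$, and whose induced tower over $Y$ ends in $\mathcal Y=\operatorname{Bl}_{\mathcal Z}\mathcal X$. Add one more step: let $\mathcal X'$ be the deformation of $\mathcal X$ along the powers of the ideal of $\mathcal Z$. We claim that $\mathcal X'$, which does not depend on $n$, is the required tower.

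Take $n$ so large that embeddings $\Phi_1,\dots,\Phi_m$ exist for $\mathcal Z$ and that $\Theta_n^Y$ is good. By Proposition 4,
$$\varepsilon_0\Phi_1,\dots,\varepsilon_0\Phi_m,\quad\dots,\quad\varepsilon_{n-1}\Phi_1,\dots,\varepsilon_{n-1}\Phi_m,\quad\alpha\Theta_n^Y$$
is a semiorthogonal sequence of good embeddings of derived categories of smooth schemes into $\mathbf D(\mathcal X')$. By Proposition 4(c) and (3), $\theta_n\Theta_n^X(M)$ is an iterated extension of the objects $\varepsilon_a\Theta_n^Z(M|_Z)$, for $0\le a<n$, and $\alpha\Theta_n^Y(M|_Y)$. All of these lie in the subcategory generated by the sequence. ∎

For an unfiltered scheme, $\Theta_n^X\colon\mathbf D(X)\to\langle\Phi_1,\dots,\Phi_m\rangle$ is already the desired resolution. A filtration costs one further deformation, and we check the assertions of the theorem in that generality.

## 5. Proof of the theorem

Let $F$ be a filtration of length $\ell$ on $X$.

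**Step 1: the source category.** A module $M$ as in the definition of $\mathbf D(X,F)$ amounts to sheaves $M_0,\dots,M_{\ell-1}$ with unital, associative maps $M_b\otimes F^{a-b}\to M_a$ that vanish on $F^{\ell-b}$. The vanishing expresses $M_\ell=0$, and the remaining components are recovered as $M_0$ in negative degrees and zero in degrees at least $\ell$.

In other words, the row $(M_0,\dots,M_{\ell-1})$ is a right module over the matrix algebra
$$\Lambda=(\Lambda_{ba})_{0\le a,b<\ell},\qquad\Lambda_{ba}=F^{a-b}/F^{\ell-b}.$$
This is the Auslander algebra of [KL, DD]. So $\mathbf D(X,F)=\mathbf D(\Lambda)$, the derived category of quasi-coherent right $\Lambda$-modules. The objects $P\otimes\Lambda$ with $P\in\operatorname{Perf}(X)$ are compact generators, because $\operatorname{RHom}_\Lambda(P\otimes\Lambda,M)=\operatorname{RHom}_X(P,M)$.

**Step 2: the category $\mathsf T$.** Put $Z=V(F^1)$. Choose a tower $\mathcal Z$ over $Z$ by Proposition 6, and extend it to a tower $p\colon\mathcal X\to X$ by Lemma 5.

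The tower induced over $V(F^a)$ ends in a closed substack of $\mathcal X$; call its ideal $\tilde F^a$. The operation (4) preserves inclusions of ideals and relations $J_1J_2\subseteq J_3$. Hence $\tilde F$ is a filtration of length $\ell$ on $\mathcal X$, and $V(\tilde F^1)=\mathcal Z$. Let $s\colon\mathcal W\to\mathcal X$ be the deformation along $\tilde F$, with its divisor $E$ and functors $\varepsilon_a\colon\mathbf D(\mathcal Z)\to\mathbf D(\mathcal W)$. Put $g=ps$.

Fix $n$ so large that Proposition 6 provides $\Phi_1,\dots,\Phi_m$ for $\mathcal Z$, and that $\Theta_n$ is fully faithful for each of the towers induced over $V(F^1),\dots,V(F^\ell)$. Put $K=K_n\in\operatorname{Perf}(\mathcal X)$ and
$$\mathsf T=\langle\,\varepsilon_a\Phi_\nu:\ 0\le a<\ell,\ 1\le\nu\le m\,\rangle\subseteq\mathbf D(\mathcal W).$$

In lexicographic order, the $\varepsilon_a\Phi_\nu$ form a semiorthogonal sequence of good embeddings by Proposition 4(b). Lemma 2 shows that $\mathsf T$ is compactly generated and smooth, which is assertion 2. Splitting the $Y_\nu$ into connected components gives assertion 3.

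**Step 3: the functors.** On $\mathcal W$, consider the perfect sheaf
$$Q=\bigoplus_{a=0}^{\ell-1}Q_a,\qquad Q_a=\mathcal O_{(\ell-a)E}.$$
Sections of $F^c$ pull back to sections of $\mathcal O(-cE)$. So multiplication by sections of $\Lambda_{ba}$ gives well-defined maps $Q_a\to Q_b$, and $\Lambda$ acts on $Q$ from the left. We get the derived tensor–Hom adjunction between $\mathbf D(\Lambda)$ and $\mathbf D(\mathcal W)$:
$$\pi^*M=(g^{-1}M\otimes_{g^{-1}\Lambda}Q)\otimes s^*K,\qquad\pi_*N=g_*\mathcal Hom(Q\otimes s^*K,N).$$
Since $Q\otimes s^*K$ is perfect, $\pi_*$ commutes with direct sums. By Lemma 3 it preserves bounded coherent cohomology.

For $P\in\operatorname{Perf}(X)$ we have $\pi^*(P\otimes\Lambda)=s^*\Theta_n^X(P)\otimes Q$. By (2) and (3), this is an iterated extension of objects $\varepsilon_a\Theta_n^Z(P|_Z)$ with $0\le a<\ell$, so it lies in $\mathsf T$. As $\mathsf T$ is closed under direct sums, $\pi^*$ takes all its values in $\mathsf T$.

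We now restrict $\pi_*$ to $\mathsf T$. Compact objects of $\mathsf T$ are perfect by Lemma 2, so $\pi_*$ sends them to complexes with bounded coherent cohomology.

**Step 4: full faithfulness.** Since $\Theta_n$ is fully faithful over $V(F^c)$, its unit
$$\mathcal O_X/F^c\longrightarrow p_*\big(\mathcal O_{\mathcal X}/\tilde F^c\otimes\mathcal End(K)\big)$$
is an isomorphism for every $c$. Comparing $c=\ell-b$ with $c=a-b$ and taking fibres, we obtain
$$\Lambda_{ba}\xrightarrow{\ \sim\ }p_*\big(\tilde F^{a-b}/\tilde F^{\ell-b}\otimes\mathcal End(K)\big).\tag{5}$$

Next, resolve $Q_a$ by $\mathcal O(-(\ell-a)E)\to\mathcal O$ and apply Lemma 3:
$$
\begin{aligned}
s_*\mathcal Hom(Q_a,Q_b)&=\operatorname{fib}\big(s_*Q_b\to s_*(Q_b((\ell-a)E))\big)\\
&=\operatorname{fib}\big(\mathcal O_{\mathcal X}/\tilde F^{\ell-b}\to\mathcal O_{\mathcal X}/\tilde F^{a-b}\big)=\tilde F^{a-b}/\tilde F^{\ell-b}.
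\end{aligned}\tag{6}
$$
Here a section of the right side corresponds to multiplication by that section.

By (5), (6) and the projection formula, the action map
$$\Lambda\longrightarrow g_*\mathcal End(Q\otimes s^*K)$$
is an isomorphism. This map is the unit $\Lambda\to\pi_*\pi^*\Lambda$. By the projection formula again, the unit is an isomorphism on all the generators $P\otimes\Lambda$. Both functors commute with direct sums, so it is an isomorphism on every object. This completes assertion 1.

**Step 5: properness.** Compact objects $M,N\in\mathsf T$ are perfect on $\mathcal W$, so
$$\operatorname{RHom}(M,N)=\mathrm R\Gamma\big(X,g_*(M^\vee\otimes N)\big).$$
By Lemma 3, $g_*(M^\vee\otimes N)$ lies in $\mathbf D^b(X)$. If $X$ is proper, its total cohomology is finite-dimensional. This proves assertion 4 and the theorem. ∎

**Remark.** The nonempty schemes $Y_\nu$ are, with repetitions, resolutions of a chain of reduced closed subschemes of $X$ of strictly decreasing dimension. So at most $\dim X+1$ different ones occur, as in [DD].
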